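\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Permutation Snarks from Two Cyclic Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"agglund and Hoffmann-Ostenhof proved that for every order $10+24n$ some cyclically $5$-edge connected permutation snark has a permutation $2$-factor which lies in no circuit double cover. We give a short, self-contained proof, which works for every order $8m+2\ge 34$. Each graph is written down explicitly as a pair of cyclic words, and the required properties are read off from these words.
\end{abstract}

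\section{Introduction and main result}

By a \emph{circuit} we mean a connected $2$-regular graph. A family of circuits of $G$ which covers each edge exactly twice is a \emph{circuit double cover} (CDC). It \emph{contains} a $2$-factor $F$ if all circuits of $F$ belong to it. A \emph{permutation $2$-factor} of a cubic graph is a $2$-factor made up of two chordless circuits, and the edges outside it are the \emph{spokes}. A \emph{permutation snark} is a cubic graph with a permutation $2$-factor and no $3$-edge coloring. A graph is \emph{cyclically $5$-edge connected} if every edge cut with a circuit on each side has at least five edges. Our graphs have this property and girth at least $5$, so they are snarks under all the usual conventions.

The first cyclically $5$-edge connected permutation snarks other than the Petersen graph, twelve graphs of order $34$, were found by computer \cite{Br}. H\"agglund and Hoffmann-Ostenhof \cite{HH} then constructed one of each order $10+24n$, with a permutation $2$-factor contained in no CDC. Later M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS,S} obtained cyclically $5$-edge connected permutation snarks of every order $8m+2\ge34$; see \cite{GRV} for the present state of the subject. We prove the following. Taking $m=3n+1$ gives the main theorem of \cite{HH}.

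\begin{theorem}\label{main}
Let $m=1$ or $m\ge4$. Then there is a cyclically $5$-edge connected permutation snark of order $8m+2$ with a permutation $2$-factor that no CDC contains.
\end{theorem}

As in \cite{HH}, where the original formulations are collected, the theorem yields infinitely many counterexamples to the conjectures below.

\begin{conjecture}[see \cite{J,Z}]\label{cubic}
Let $G$ be a cyclically $5$-edge connected cubic graph other than the Petersen graph. Then
(a) $G$ is not a permutation snark;
(b) every permutation $2$-factor of $G$ is contained in a CDC;
(c) every set of disjoint circuits of $G$ extends to a CDC.
\end{conjecture}

\begin{conjecture}[see \cite{HH}]\label{quartic}
With two exceptions, of orders $1$ and $5$, every essentially $6$-edge connected $4$-regular graph with a transition system has a compatible circuit decomposition.
\end{conjecture}

Two ideas below come from \cite{HH}: to link four blocks in a ring, with one additional spoke, and to show that a CDC forces all four blocks into the same state. In \cite{HH} the blocks are cut out of cyclically $5$-edge connected snarks and the construction is iterated. Its connectivity is established by several lemmas on $4$-edge cuts and a check of $21$ cases in a quotient graph. We apply the ring only once, to explicit blocks of arbitrary size. These come from iterated dot products \cite{I} of Petersen graphs. They have many cyclic $4$-edge cuts, but one observation about odd and even letters shows that the ring destroys all of them. We also pass to the dual of a CDC, in which the two chordless circuits become Euler tours. Then CDCs and edge colorings are excluded together by counting ends of trails, without multipoles or an auxiliary coloring problem. No outside result is used.

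\section{Definitions and proofs}

A \emph{word} is a sequence of distinct letters, and $\overline X$ denotes the word $X$ read backwards.

\begin{definition}
Let $R_1,R_2$ be two cyclic words on the same $N\ge5$ letters. The cubic graph $G(R_1,R_2)$ has two vertices $(s,1),(s,2)$ for each letter $s$, joined by a spoke which we also call $s$. For $j=1,2$, a circuit $C_j$ runs through the vertices $(s,j)$ in the order $R_j$. Thus $F:=C_1\cup C_2$ is a permutation $2$-factor.
\end{definition}

We shall also use the letters as the edges of a multigraph. A word is a \emph{trail from $u$ to $v$} if its edges can be traversed in the given order, starting at $u$ and finishing at $v$. It is \emph{closed} if $u=v$. Recall the parity rule:
\begin{quote}
(P) The number of edges of a trail in a loopless multigraph at a vertex $w$ has the same parity as the number of times $w$ occurs in the list $u,v$ of its ends.
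\end{quote}

\begin{definition}
The pair $(R_1,R_2)$ is \emph{realizable} if the letters are the edges of some loopless multigraph in which $R_1$ and $R_2$ are both closed trails.
\end{definition}

\begin{lemma}\label{dual}
If $G(R_1,R_2)$ has a $3$-edge coloring, or a CDC containing $F$, then $(R_1,R_2)$ is realizable.
\end{lemma}

\begin{proof}
We give one label to each edge of $F$ and two distinct labels to each spoke. Given a coloring, an edge of $F$ receives its color, and a spoke receives the two colors different from its own. Given a CDC, an edge receives the circuits other than $C_1,C_2$ which pass through it. In both cases the two edges of $F$ at any vertex carry the two labels of the spoke at that vertex. (In a CDC, the two circuits through a spoke cannot continue along the same edge of $F$, as that edge already lies in $C_1$ or $C_2$.) Take the labels as vertices and let each letter $s$ join the two labels of the spoke $s$. Then $R_j$ is a closed trail, whose vertices are the labels met along $C_j$.
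\end{proof}

The pair in the next lemma describes the Petersen graph.

\begin{lemma}\label{pet}
The pair $(zabcd,\;zcadb)$ is not realizable.
\end{lemma}

\begin{proof}
Consider a realization without isolated vertices. All degrees are even. No two letters are cyclically consecutive in both words, so no vertex has degree $2$. As the degrees sum to $10$, there are at most two vertices. Having no loops, the multigraph is bipartite, so it has no closed trail of length $5$.
\end{proof}

\begin{definition}
Let $U(0)$ and $W(0)$ be the empty word. For $k\ge1$ put $(a,b,c,d):=(4k-3,\,4k-2,\,4k-1,\,4k)$ and
\[
U(k):=U(k-1)\,abcd,\qquad W(k):=ca\,W(k-1)\,db .
\]
\end{definition}

Thus $U(k)=1\;2\;\cdots\;4k$, while $W(1)=3\;1\;4\;2$ and $W(2)=7\;5\;3\;1\;4\;2\;8\;6$. Note that in $W(k)$ all odd letters precede all even letters, the last odd letter is $1$, and the first even letter is $4$.

\begin{lemma}\label{block}
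If $U(k)$ and $W(k)$ are trails in a loopless multigraph, then both are closed.
\end{lemma}

\begin{proof}
This is trivial for $k=0$. For $k\ge1$, the subtrails $U(k-1)$ and $W(k-1)$ are closed by induction. Deleting them leaves trails $abcd$ and $cadb$ with the same ends as $U(k)$ and $W(k)$, respectively. By (P), either both are closed or both join the same two distinct vertices. In the latter case a new edge $z$ between these vertices gives a contradiction to Lemma~\ref{pet}.
\end{proof}

\begin{definition}\label{H}
Write $m\ge4$ as a sum $k_1+k_2+k_3+k_4$ of positive integers; the indices are taken modulo $4$. Take four disjoint sets of letters $B_i$, called \emph{blocks}, where $B_i$ is a copy of $\{1,\dots,4k_i\}$, and one further letter $z$. Let $U_i,W_i$ be the copies of $U(k_i),W(k_i)$ on $B_i$. Write $U_i=a_iT_i$, where $a_i$ is the first letter of $U_i$, and set
\[
A_i:=a_i\,W_{i+1}\,T_i,\qquad
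R_1:=z\,A_1\,\overline{A_3},\qquad
R_2:=z\,A_2\,\overline{A_4}.
\]
Each of $R_1,R_2$ uses each of the $N=4m+1$ letters once. Let $H:=G(R_1,R_2)$, a graph of order $8m+2$.
\end{definition}

For example, if $m=4$ and the blocks are renumbered $1$--$4$, $5$--$8$, $9$--$12$ and $13$--$16$, then
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{rl*{8}{r}@{\qquad}*{8}{r}}
R_1=&z&1&7&5&8&6&2&3&4&12&11&10&14&16&13&15&9,\\
R_2=&z&5&11&9&12&10&6&7&8&16&15&14&2&4&1&3&13.
\end{array}
\]

\begin{theorem}\label{nocdc}
The pair $(R_1,R_2)$ of Definition~\ref{H} is not realizable.
\end{theorem}

\begin{proof}
Suppose it is. Then each $A_i$ is a trail, which we write as
\[
p_i\xrightarrow{\;a_i\;}x_i\xrightarrow{\;W_{i+1}\;}y_i\xrightarrow{\;T_i\;}q_i .
\]
Since $zA_1\overline{A_3}$ and $zA_2\overline{A_4}$ are closed trails, for every $i$
\begin{equation}\label{ends}
q_i=q_{i+2},\quad\text{and $p_i,p_{i+2}$ are the two distinct ends of $z$.}
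\end{equation}
If $y_i$ is an end of the edge $a_i$, then $U_i=a_iT_i$ is a trail. By Lemma~\ref{block}, the trail $W_i$ from $x_{i-1}$ to $y_{i-1}$ is then closed. Hence
\begin{equation}\label{step}
y_i\in\{p_i,x_i\}\quad\Longrightarrow\quad x_{i-1}=y_{i-1}.
\end{equation}

\emph{Case 1. $x_i=y_i$ for some $i$.} By \eqref{step} this holds for all $i$. So $U_i$ is a trail from $p_i$ to $q_i$, and $p_i=q_i$ by Lemma~\ref{block}. Now $p_1=q_1=q_3=p_3$, contrary to \eqref{ends}.

\emph{Case 2. $x_i\ne y_i$ for all $i$.} By \eqref{step}, and since $a_i$ is not a loop, $p_i\notin\{x_i,y_i\}$ for all $i$. The trails $a_i$, $T_i$ and $W_i$ together use each edge of $B_i$ twice. By (P), every vertex therefore occurs an even number of times in the list of their ends
\[
p_i,\ x_i,\ y_i,\ q_i,\ x_{i-1},\ y_{i-1}.
\]
So $p_i\in\{q_i,x_{i-1},y_{i-1}\}$. As $p_{i-1}\notin\{x_{i-1},y_{i-1}\}$, we see that $p_i=p_{i-1}$ implies $p_i=q_i$. By \eqref{ends}, $p_1$ equals $p_2$ or $p_4$, so $p_i=p_{i-1}$ for some $i$. Passing to the other end of $z$ gives $p_{i+2}=p_{i+1}$. Hence $p_i=q_i=q_{i+2}=p_{i+2}$, again contrary to \eqref{ends}.
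\end{proof}

We turn to the connectivity.

\begin{definition}
A \emph{common arc} of two cyclic words on the same $N$ letters is a set $S$ of letters which is cyclically consecutive in each word and satisfies $2\le|S|\le N-2$. Its complement is then a common arc too.
\end{definition}

\begin{lemma}\label{cut}
If two cyclic words $R_1,R_2$ on the same $N\ge5$ letters have no common arc, then $G(R_1,R_2)$ is cyclically $5$-edge connected and has girth at least $5$.
\end{lemma}

\begin{proof}
A circuit other than $C_1,C_2$ uses at least two spokes. If it had length at most $4$, these would form a common arc. Now consider a cut of at most four edges with a circuit on each side. If $C_1$ or $C_2$ lies on one side, then the other of the two is the only possible circuit on the opposite side, and all $N\ge5$ spokes are cut. So each $C_j$ meets both sides, and the cut consists of exactly two edges of each $C_j$ and no spoke. Each side contains a circuit other than $C_1,C_2$, and thus at least two spokes. The spokes on one side form a common arc, a contradiction.
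\end{proof}

\begin{theorem}\label{noarc}
The words $R_1,R_2$ of Definition~\ref{H} have no common arc.
\end{theorem}

\begin{proof}
Let $S$ be a common arc. By taking the complement we may assume $z\notin S$. Then $S$ is an interval of both linear words $A_1\overline{A_3}$ and $A_2\overline{A_4}$. Up to reversal, one of these lists $B_i$ in the order $U_i$ and the other in the order $W_i$. So $S\cap B_i$ is an interval of both $U_i$ and $W_i$.

Suppose $|S\cap B_i|\ge2$ for some $i$. As an interval of $U_i$, this set contains an odd and an even letter. As an interval of $W_i$, it then contains the letters $1$ and $4$ of $B_i$, and hence, by $U_i$ again, the letter $2$. In $A_i$ the word $W_{i+1}$ stands between these letters $1$ and $2$, so $B_{i+1}\subseteq S$. Repeating this, we find all four blocks in $S$, contrary to $|S|\le N-2$.

So $S$ has at most one letter in each block. Replace every letter by the index of its block. The two linear words become
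\[
1\;2^+\,1^+\,3^+\,4^+\,3\qquad\text{and}\qquad 2\;3^+\,2^+\,4^+\,1^+\,4,
\]
where $+$ marks a run of length at least $3$. Among any three consecutive letters two are in the same block, so $|S|=2$. The blocks met by $S$ have indices $\{1,2\}$, $\{1,3\}$ or $\{3,4\}$ by the first word, but $\{2,3\}$, $\{2,4\}$ or $\{1,4\}$ by the second. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $m\ge4$ take the pair of Definition~\ref{H}. It is not realizable and has no common arc, by Theorems~\ref{nocdc} and~\ref{noarc}. For $m=1$ take the pair of Lemma~\ref{pet}. It is not realizable, and it has no common arc of size $2$ and hence, by complementation, none of size $3$. In either case $G(R_1,R_2)$ has order $8m+2$. By Lemma~\ref{dual} it has no $3$-edge coloring and no CDC containing $F$. By Lemma~\ref{cut} it is cyclically $5$-edge connected and has girth at least $5$.
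\end{proof}

\begin{corollary}
For each $m\ge4$, all three parts of Conjecture~\ref{cubic} fail for a graph of order $8m+2$, and Conjecture~\ref{quartic} fails for a graph of order $4m+1$.
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem~\ref{main}. For the second we contract the spokes of $H$, as in \cite{HH}. The result is a $4$-regular graph on the $4m+1$ letters, the union of two hamiltonian circuits $R_1,R_2$. A cut with fewer than six edges has exactly two edges in each $R_j$, so by Theorem~\ref{noarc} one of its sides is a single vertex. Thus the graph is essentially $6$-edge connected. At every vertex, let the two edges of $R_1$ form one transition and the two edges of $R_2$ the other. A decomposition into circuits using no transition would lift to circuits of $H$ covering each edge of $F$ once and each spoke twice. Together with $C_1$ and $C_2$ these would form a CDC containing $F$, which does not exist.
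\end{proof}

\end{document}
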